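\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\J{\mathbb J}
\def\Sp{\mathrm{Sp}}
\def\Rm{\mathrm{Rm}}
\def\tr{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Franks' lemma for Ma\~n\'e perturbations]{A short proof of Franks' lemma for $C^2$-Ma\~n\'e perturbations of Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the uniform second-order Franks' lemma for geodesic flows due to Lazrag, Rifford and Ruggiero. It rests on one explicit computation for the flat Jacobi equation and one finite-dimensional minimization.
\end{abstract}

\maketitle

\section{Introduction}

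Franks' lemma \cite{franks} says that any small change of the differential of a diffeomorphism along a finite piece of orbit is produced by a $C^1$-small change of the diffeomorphism that keeps this piece of orbit. It reduces questions on persistent properties to linear algebra, and it is one of the tools in Ma\~n\'e's proof of the $C^1$ stability conjecture \cite{mane}.

For geodesic flows one may only change the metric, and a local change of metric is not local in the unit tangent bundle. The problem is harder still if one allows only conformal changes, which correspond, by Maupertuis' principle, to Ma\~n\'e's perturbations of the Lagrangian by potentials. Lazrag, Rifford and Ruggiero \cite{lrr} proved a Franks' lemma in this class with no assumption on the curvature. The purpose of this note is to give a much simpler proof of their theorem.

We first fix the notation. Let $(M,g)$ be a smooth compact Riemannian manifold without boundary, of dimension $n\geq 2$, and set $m=n-1$. Geodesics have unit speed. Along a geodesic $\gamma:[0,T]\to M$ choose a parallel orthonormal frame $e_1,\dots,e_m$ of $\dot\gamma^\perp$. In this frame the normal Jacobi fields are the solutions of
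$$
\ddot J+R(t)J=0,\qquad R_{ij}(t)=\bigl\langle \Rm(e_i,\dot\gamma)\dot\gamma,e_j\bigr\rangle,
$$
and the \emph{linearized Poincar\'e map} $P_g(\gamma)(T)$ sends $(J(0),\dot J(0))$ to $(J(T),\dot J(T))$. It belongs to
$$
\Sp(m)=\bigl\{X\in M_{2m}(\R)\mid X^*\J X=\J\bigr\},\qquad \J=\begin{pmatrix}0&I_m\\-I_m&0\end{pmatrix}.
$$
Matrices carry the scalar product $X\cdot Y=\tr(X^*Y)$ and its norm $|X|$. For a function $\sigma$ on $M$ we put $\|\sigma\|_{C^2}=\sup_M(|\sigma|+|\nabla\sigma|+|\nabla^2\sigma|)$. The geodesic cylinder of radius $\rho$ along $\gamma([t_1,t_2])$ is
$$
\mathcal C_g\bigl(\gamma([t_1,t_2]);\rho\bigr)=\Bigl\{p\in M\ \Big|\ \exists\, t\in(t_1,t_2):\ d_g(p,\gamma(t))=d_g\bigl(p,\gamma([t_1,t_2])\bigr)<\rho\Bigr\}.
$$
We say that $\gamma:[0,T]\to M$ \emph{retraces itself} if it is periodic with a period smaller than $T$. A geodesic that does not retrace itself may have self-intersections, and may be a closed geodesic travelled once.

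\begin{theorem}[Franks' lemma, {\cite[Theorem 1.1]{lrr}}]\label{main}
For every $T>0$ there are $\delta_T,\tau_T,K_T>0$ with the following property. Let $\gamma:[0,T]\to M$ be a geodesic that does not retrace itself. Then there are $\bar t\in[0,T-\tau_T]$ and $\bar\rho>0$ such that
\begin{equation}\label{cyl}
\mathcal C_g\bigl(\gamma([\bar t,\bar t+\tau_T]);\bar\rho\bigr)\cap\gamma([0,T])=\gamma\bigl((\bar t,\bar t+\tau_T)\bigr)
\end{equation}
and such that, whenever $\delta\in(0,\delta_T)$, $\rho\in(0,\bar\rho)$ and $A\in\Sp(m)$ satisfies $|A-P_g(\gamma)(T)|<\delta$, there is a smooth metric $h=(1+\sigma)g$ for which
\begin{enumerate}
\item $\gamma$ is a geodesic of $h$,
\item $\operatorname{Supp}(\sigma)\subset\mathcal C_g\bigl(\gamma([\bar t,\bar t+\tau_T]);\rho\bigr)$,
\item $P_h(\gamma)(T)=A$,
\item $\|\sigma\|_{C^2}<K_T\sqrt\delta$.
\end{enumerate}
The constants $\delta_T,\tau_T,K_T$ depend only on $n$, $T$, a bound on the absolute value of the sectional curvature and a lower bound on the injectivity radius.
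\end{theorem}

This statement differs from that of \cite{lrr} in two places. (We refer throughout to the 2015 arXiv version.) The last sentence is an addition that comes with our proof. The condition that $\gamma$ does not retrace itself is not written in \cite{lrr}, but it is used there: the proof of \cite[Lemma 3.1]{lrr} treats non-periodic geodesics, and the rest of the argument needs $\gamma$ to cross the perturbed region only once. The condition cannot be dropped. Section \ref{retrace} shows that the conclusion is false for a certain closed geodesic travelled twice.

The first uniform Franks' lemma for geodesic flows is due to Contreras and Paternain \cite{cp}, for surfaces. Contreras \cite{contreras} treated higher dimensions, assuming that $R(t)$ has distinct eigenvalues somewhere on each geodesic segment of a fixed length. Simpler proofs were found by Visscher \cite{visscher} and by Lazrag \cite{lazrag}, the latter following the control-theoretic approach of Rifford and Ruggiero \cite{rr}. A version for Tonelli Lagrangians is given in \cite{cmp}. All these results are of first order, and for $n\geq3$ they need the assumption on the eigenvalues. The only proof of Theorem \ref{main} that we know is the one in \cite{lrr}, where the theorem is also applied to persistently hyperbolic and persistently expansive geodesic flows. That proof expands the Hessian of an End-Point mapping for arbitrary curvature. It then bounds the index of this Hessian by a long algebraic argument with a computer-assisted step, and concludes by a parametric form of the quantitative open mapping theorem from \cite{as,al}.

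We avoid all three steps. After a rescaling of time, the Jacobi equation on a short arc is a small perturbation of $\ddot y=0$, so we only need the Hessian of this flat equation. Integration by parts exhibits large spaces on which that Hessian is negative. We then obtain the perturbation by minimizing the distance to the target plus a small quadratic penalty, which gives the square-root bound and the uniformity together.

Several of the ideas are borrowed. The reduction to a control problem, and the use of commutators of symmetric matrices to reach the directions missed at first order, come from \cite{rr,lrr}. Section \ref{geom} follows \cite[Section 3]{lrr} in outline. That a Hessian of large index forces openness, and that one finds such an index by concentrating controls on short intervals, goes back to Agrachev and Sarychev \cite{asar}; see also \cite[Chapter 20]{as}. Obtaining multipliers as limits in penalized problems is McShane's method \cite{mcshane}, and its second-order form, on a subspace of bounded codimension, appears in the work of Arutyunov \cite{aru98,aru12}. No result of these papers is needed below.

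Section \ref{control} proves the controllability statement, Section \ref{geom} deduces Theorem \ref{main}, and Section \ref{retrace} discusses geodesics that retrace themselves.

\section{Preliminaries on the controlled Jacobi equation}\label{control}

\subsection{The End-Point mapping}

Let $\mathcal S$ be the space of symmetric $m\times m$ matrices. For a continuous map $q:[0,1]\to\mathcal S$, let $X_q$ be the fundamental matrix of $\ddot y=q(t)y$, that is,
$$
\dot X_q=\begin{pmatrix}0&I_m\\ q(t)&0\end{pmatrix}X_q,\qquad X_q(0)=I_{2m}.
$$
It takes values in $\Sp(m)$. We normalize the End-Point mapping by setting
$$
E(q)=X_0(1)^{-1}X_q(1)\in\Sp(m).
$$
If $a$ is a $2\times2$ matrix and $S$ an $m\times m$ matrix, $a\otimes S$ denotes the block matrix $(a_{ij}S)$. Since $X_0(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)\otimes I_m$, the matrix $Z=X_0^{-1}X_q$ solves
$$
\dot Z=\bigl(b(t)\otimes q(t)\bigr)Z,\qquad b(t)=\begin{pmatrix}-t&-t^2\\1&t\end{pmatrix}.
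$$
Picard iteration writes $E(q)=Z(1)$ as a power series in $q$ whose $j$-th term is a $j$-linear map of norm at most $C^j/j!$. Hence $E:C^0([0,1];\mathcal S)\to M_{2m}(\R)$ is smooth, $E(0)=I_{2m}$, and
\begin{equation}\label{derivs}
\begin{aligned}
D_0E(v)&=\int_0^1b(t)\otimes v(t)\,dt,\\
D_0^2E(v,v)&=2\int_0^1\!\!\int_0^t b(t)b(s)\otimes v(t)v(s)\,ds\,dt.
\end{aligned}
\end{equation}

\subsection{Controllability at second order}

Set $N=4m^2=\dim M_{2m}(\R)$. Fix a smooth function $\varphi$ with compact support in $(0,1)$ and $\int_0^1\varphi=1$. All our controls lie in the finite-dimensional space
$$
V=\Bigl\{\,\sum_{j=0}^{N+4}\varphi^{(j)}S_j\ \Big|\ S_j\in\mathcal S\Bigr\},
$$
which we equip with the $L^2$ scalar product and its norm $\|\cdot\|$.

\begin{proposition}\label{prop}
There is $\epsilon>0$, depending only on $m$, with the following property. If $q\in C^0([0,1];\mathcal S)$ and $A\in\Sp(m)$ satisfy $\|q\|_\infty\leq\epsilon$ and $|A-E(q)|\leq\epsilon^3$, then there is $v\in V$ such that
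$$
E(q+v)=A\qquad\text{and}\qquad \epsilon\|v\|^2\leq|A-E(q)|.
$$
\end{proposition}

The proof uses the following computation, which concerns only the point $q=0$.

\begin{lemma}\label{index}
Let $\lambda\in M_{2m}(\R)$ be nonzero, orthogonal to $D_0E(V)$, and such that $\lambda^*\J+\J\lambda=0$. Then $v\mapsto\lambda\cdot D_0^2E(v,v)$ is negative definite on a subspace $W\subset V$ of dimension $N+1$.
\end{lemma}

\begin{proof}
The last hypothesis means that $\lambda=\left(\begin{smallmatrix}\alpha&\beta_1\\ \beta_2&-\alpha^*\end{smallmatrix}\right)$ with $\beta_1,\beta_2\in\mathcal S$. For $S\in\mathcal S$, the polynomial
$$
p(t)=\lambda\cdot\bigl(b(t)\otimes S\bigr)=\beta_2\cdot S-2t\,\alpha\cdot S-t^2\beta_1\cdot S
$$
satisfies $\int_0^1p\,\varphi^{(j)}=0$ for $j=2,1,0$. Integrating by parts we get successively $p''=0$, $p'=0$ and $p=0$. Therefore $\beta_1=\beta_2=0$, the matrix $\alpha$ is skew-symmetric and nonzero, and $\lambda=I_2\otimes\alpha$. (If $m=1$ this is impossible and there is nothing to prove.)

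Suppose that $v=w'''$, where $w:[0,1]\to\mathcal S$ is smooth with compact support in $(0,1)$. We have $\tr\bigl(b(t)b(s)\bigr)=-(t-s)^2$, and $\int_0^t(t-s)^2v(s)\,ds=2w(t)$ by Taylor's formula. So \eqref{derivs} gives
\begin{equation}\label{hess}
\lambda\cdot D_0^2E(v,v)=-4\,\alpha\cdot\int_0^1w'''w\,dt=4\,\alpha\cdot\int_0^1w''w'\,dt.
\end{equation}
Choose $i\neq j$ with $\alpha_{ij}<0$. In terms of the matrix units $U_{ij}$, let $S_1=U_{ii}$ and $S_2=U_{ij}+U_{ji}$, so that $[S_1,S_2]=U_{ij}-U_{ji}$. Take
$$
w=fS_1+f'S_2,\qquad f\in\mathcal F:=\operatorname{Span}\bigl\{\varphi,\varphi',\dots,\varphi^{(N)}\bigr\}.
$$
Then $v=w'''$ belongs to $V$. Since $\int f''f'=\int f'''f''=0$ and $\int f'''f'=-\int(f'')^2$, formula \eqref{hess} becomes
$$
\lambda\cdot D_0^2E(v,v)=4\,\alpha\cdot[S_1,S_2]\int_0^1(f'')^2dt=8\alpha_{ij}\int_0^1(f'')^2dt,
$$
which is negative unless $f=0$. In particular the linear map $f\mapsto v$ is injective, and we let $W$ be its image. Finally $\dim\mathcal F=N+1$, because a nontrivial linear differential equation with constant coefficients has no nonzero solution with compact support.
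\end{proof}

\subsection{Proof of Proposition \ref{prop}}

Let $\epsilon>0$, and let $q$ and $A$ satisfy the two inequalities in the hypothesis. The function
$$
\Psi(v)=|E(q+v)-A|+\epsilon\|v\|^2
$$
is continuous and tends to infinity on $V$, so it has a minimum point $v$. Comparing with $\Psi(0)$ gives
$$
\epsilon\|v\|^2\leq|E(q)-A|\leq\epsilon^3 .
$$
This is the required estimate, and it shows that $\|v\|\leq\epsilon$. It remains to prove that, for $\epsilon$ small enough, every such minimum point satisfies $E(q+v)=A$.

Otherwise there are $\epsilon_k\to0$, data $q_k,A_k$ and minimum points $v_k$ of the corresponding functions $\Psi_k$ such that, with $p_k=q_k+v_k$, we have $E(p_k)\neq A_k$. Note that $p_k\to0$ uniformly, and that $E(p_k)$ and $A_k$ tend to $I_{2m}$. Along a subsequence, the unit vectors
$$
\lambda_k=\frac{E(p_k)-A_k}{|E(p_k)-A_k|}
$$
converge to some $\lambda$. Since $E(p_k)$ and $A_k$ are symplectic, $\lambda_k^*\J E(p_k)+A_k^*\J\lambda_k=0$. Hence $\lambda^*\J+\J\lambda=0$.

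The function $\Psi_k$ is smooth near $v_k$, because $E(p_k)\neq A_k$. At $v_k$ its first derivative vanishes and its second derivative is nonnegative, so
\begin{align}
\lambda_k\cdot D_{p_k}E(z)+2\epsilon_k\langle v_k,z\rangle&=0&&\text{for all } z\in V,\label{first}\\
\lambda_k\cdot D^2_{p_k}E(z,z)+2\epsilon_k\|z\|^2&\geq0&&\text{for all } z\in V\text{ with }D_{p_k}E(z)=0.\label{second}
\end{align}
The Hessian of the norm does not appear in \eqref{second}, since the chain rule evaluates it on $D_{p_k}E(z)=0$.

Letting $k\to\infty$ in \eqref{first} shows that $\lambda$ is orthogonal to $D_0E(V)$. Let $W$ be given by Lemma \ref{index}. As $\dim W>\dim M_{2m}(\R)$, there are unit vectors $z_k\in W$ with $D_{p_k}E(z_k)=0$. A subsequence converges to a unit vector $z\in W$, and \eqref{second} gives $\lambda\cdot D_0^2E(z,z)\geq0$. This contradicts the choice of $W$. \qed

\section{Proof of Theorem \ref{main}}\label{geom}

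Let $r_g$ be the injectivity radius, let $\kappa$ bound $|R(t)|$ along all geodesics, and let $\epsilon$ be given by Proposition \ref{prop}. Fix an integer $k$ and then $\tau=\tau_T>0$ such that
$$
T/k<r_g,\qquad \tau<T/k^2,\qquad \tau^2\kappa\leq\epsilon.
$$
Let $\gamma:[0,T]\to M$ be a geodesic that does not retrace itself. We use the Fermi map $\Phi(t,x)=\exp_{\gamma(t)}\bigl(\sum_ix_ie_i(t)\bigr)$, and write $B_\rho$ for the open ball of radius $\rho$ about $0$ in $\R^m$. The two lemmas below are standard. The first one selects an arc that is visited only once.

\begin{lemma}\label{arc}
There are $\bar t\in[0,T-\tau]$ and $\bar\rho>0$ such that, for $0<\rho\leq\bar\rho$, the map $\Phi$ is a diffeomorphism from $(\bar t,\bar t+\tau)\times B_\rho$ onto $\mathcal C_\rho:=\mathcal C_g\bigl(\gamma([\bar t,\bar t+\tau]);\rho\bigr)$. Moreover, for $t\in[0,T]$, we have $\gamma(t)\in\mathcal C_{\bar\rho}$ if and only if $t\in(\bar t,\bar t+\tau)$. In particular \eqref{cyl} holds.
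\end{lemma}

\begin{proof}
Cut $[0,T]$ into consecutive closed intervals $\mathcal I_1,\dots,\mathcal I_k$ of length $T/k$. On each of them $\gamma$ is injective. For $j\geq2$, at most one interior time $s$ of $\mathcal I_1$ satisfies $\gamma(s)=\gamma(t)$ for some $t\in\mathcal I_j$. Indeed, two such times would give two subarcs of length less than $r_g$ with the same endpoints. These subarcs coincide, so $\dot\gamma(t)=\pm\dot\gamma(s)$. With the plus sign, $t-s<T$ is a period of $\gamma$. With the minus sign, $\gamma(s+x)=\gamma(t-x)$ for all $x$, and $\dot\gamma$ vanishes at $(s+t)/2$. Both are impossible.

Removing these at most $k-1$ times from the interior of $\mathcal I_1$ leaves an open interval of length at least $T/k^2>\tau$, whose image $\gamma$ visits only once. Choose $t_-<\bar t<\bar t+\tau<t_+$ in this interval. Take $\bar\rho$ so small that $\Phi$ is a diffeomorphism from $(t_-,t_+)\times B_{\bar\rho}$ onto an open set, and that the disjoint compact sets $\gamma([\bar t,\bar t+\tau])$ and $\gamma\bigl([0,T]\setminus(t_-,t_+)\bigr)$ are more than $2\bar\rho$ apart.

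By the first variation formula, $\mathcal C_\rho\subset\Phi\bigl((\bar t,\bar t+\tau)\times B_\rho\bigr)$. Conversely, let $p=\Phi(t,x)$ be in the latter set, and let $\gamma(t')$ be a point of $\gamma([t_-,t_+])$ nearest to $p$. It lies within $2\rho$ of $\gamma(t)$, so $t'\in(t_-,t_+)$. The first variation formula gives $p=\Phi(t',x')$ with $|x'|\leq|x|$. By injectivity $t'=t$, and so $p\in\mathcal C_\rho$. Finally, $\mathcal C_{\bar\rho}$ misses $\gamma\bigl([0,T]\setminus(t_-,t_+)\bigr)$ by the choice of $\bar\rho$, while $\gamma(t)=\Phi(t,0)$ for $t\in(t_-,t_+)$. This proves the second assertion.
\end{proof}

The second lemma realizes a prescribed change of the curvature matrix. Only the uniform norm of this change enters the estimate.

\begin{lemma}\label{conformal}
Let $u:[0,T]\to\mathcal S$ be smooth with support in $(\bar t,\bar t+\tau)$, and let $\rho\in(0,\bar\rho)$. There is a smooth metric $h=(1+\sigma)g$ such that $\gamma$ is a geodesic of $h$ with the same parallel orthonormal frame, the curvature matrix of $h$ along $\gamma$ is $R-u$, and
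$$
\operatorname{Supp}(\sigma)\subset\mathcal C_\rho,\qquad \|\sigma\|_{C^2}\leq C_1\|u\|_\infty,
$$
where $C_1$ depends only on $n$.
\end{lemma}

\begin{proof}
We may assume $u\neq0$. Fix a smooth function $\chi$ with compact support in $B_1$ and equal to $1$ near $0$, and set $\psi(t,y)=\chi(y)\langle u(t)y,y\rangle$. For $0<r<\rho$, define
$$
\sigma\bigl(\Phi(t,x)\bigr)=r^2\psi(t,x/r)=\chi(x/r)\langle u(t)x,x\rangle
$$
on $\mathcal C_\rho$, and $\sigma=0$ elsewhere. The derivatives $\partial_{x_i}\partial_{x_j}\sigma$ are bounded by $\|u\|_\infty$ times a constant depending only on $\chi$. The function $\sigma$ and all its other derivatives of order at most two are $O(r)$ as $r\to0$. On the support of $\sigma$, the coefficients of $g$ are $\delta_{ij}+O(r)$ and its Christoffel symbols are bounded. So for small $r$ we have $|\sigma|<1$ and $\|\sigma\|_{C^2}\leq C_1\|u\|_\infty$.

Write $h=e^{2f}g$ with $f=\frac12\log(1+\sigma)$. By Lemma \ref{arc}, at every time $t\in[0,T]$ we have along $\gamma$
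$$
f=0,\qquad df=0,\qquad \nabla^2f(\dot\gamma,\cdot)=0,\qquad \nabla^2f(e_i,e_j)=u_{ij}.
$$
The Levi-Civita connections of $h$ and $g$ differ by the tensor
$$
\Gamma(X,Y)=df(X)Y+df(Y)X-\langle X,Y\rangle\nabla f,
$$
which vanishes along $\gamma$. Hence $\gamma$ remains a geodesic and the $e_i$ remain parallel and orthonormal. Moreover
$$
(\Rm^h-\Rm)(e_i,\dot\gamma)\dot\gamma=(\nabla_{e_i}\Gamma)(\dot\gamma,\dot\gamma)-(\nabla_{\dot\gamma}\Gamma)(e_i,\dot\gamma)=-\nabla_{e_i}\nabla f=-\sum_ju_{ij}e_j.\qedhere
$$
\end{proof}

We can now conclude. Set
$$
q(s)=-\tau^2R(\bar t+\tau s),\qquad s\in[0,1],
$$
so that $\|q\|_\infty\leq\epsilon$. Given $v\in V$, let $u(\bar t+\tau s)=\tau^{-2}v(s)$ for $s\in[0,1]$ and $u=0$ elsewhere, and let $h$ be the metric given by Lemma \ref{conformal}. It satisfies (1) and (2).

On $[\bar t,\bar t+\tau]$, the field $J$ solves the Jacobi equation $\ddot J=(u-R)J$ of $h$ exactly when $y(s)=\tau^{-1/2}J(\bar t+\tau s)$ solves $y''=(q+v)y$. We have $(y,y')=\Delta(J,\dot J)$, where $\Delta=\operatorname{diag}(\tau^{-1/2}I_m,\tau^{1/2}I_m)$ is symplectic. Let $P_-$ and $P_+$ be the linearized Poincar\'e maps of $g$ over $[0,\bar t]$ and $[\bar t+\tau,T]$. Then
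$$
P_h(\gamma)(T)=G_1E(q+v)G_2\qquad\text{and}\qquad P_g(\gamma)(T)=G_1E(q)G_2,
$$
where $G_1=P_+\Delta^{-1}X_0(1)$ and $G_2=\Delta P_-$ are symplectic and do not depend on $v$. By Gronwall's inequality, $|G_1^{-1}|\,|G_2^{-1}|\leq L$ for a constant $L$ depending only on $n,T,\kappa,\tau$.

Put $\delta_T=\epsilon^3/L$. If $|A-P_g(\gamma)(T)|<\delta<\delta_T$, the symplectic matrix $A'=G_1^{-1}AG_2^{-1}$ satisfies $|A'-E(q)|<L\delta<\epsilon^3$. Proposition \ref{prop} provides $v\in V$ with
$$
E(q+v)=A'\qquad\text{and}\qquad\|v\|<\sqrt{L\delta/\epsilon}.
$$
The first relation is (3). Since $V$ is finite-dimensional, $\|v\|_\infty\leq C_2\|v\|$ with $C_2$ depending only on $m$. So (4) holds with $K_T=C_1C_2\,\tau^{-2}\sqrt{L/\epsilon}$. All the constants were determined by $n$, $T$, $\kappa$ and a lower bound for $r_g$, and the proof is complete. \qed

\section{Geodesics that retrace themselves}\label{retrace}

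If $\gamma$ has least period $\ell<T$, Theorem \ref{main} applies to one period $\gamma|_{[0,\ell]}$. The constants obtained for $T$ still work, with the same proof, because $\ell\geq2r_g>T/k$. For the whole arc $\gamma|_{[0,T]}$ the conclusion can fail, as the following example shows.

On the torus $(\R/\frac\pi2\Z)\times(\R/\Z)$ take $g=a(x)^2dt^2+dx^2$, where $a>0$ is smooth and $a(x)=\cos x$ near $x=0$. The curve $\gamma(t)=(t,0)$ is a closed geodesic of length $\pi/2$ along which the curvature is $1$. For $T=\pi$ we therefore have $P_g(\gamma)(T)=-I_2$. Let $h$ be any metric for which $\gamma$ is still a geodesic. Its Jacobi equation along $\gamma$ has period $\pi/2$, so $P_h(\gamma)(T)=B^2$ for some $B\in\Sp(1)$, and
$$
\tr P_h(\gamma)(T)=(\tr B)^2-2\geq-2.
$$
The symplectic matrices $-\operatorname{diag}(e^s,e^{-s})$, $s\neq0$, have trace less than $-2$ and tend to $P_g(\gamma)(T)$ as $s\to0$. None of them is of the form $P_h(\gamma)(T)$.

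\begin{thebibliography}{99}

\bibitem{al} A. Agrachev and P. Lee, \emph{Optimal transportation under nonholonomic constraints}, Trans. Amer. Math. Soc. 361 (2009), 6019--6047.

\bibitem{as} A. Agrachev and Yu. Sachkov, \emph{Control Theory from the Geometric Viewpoint}, Encyclopaedia Math. Sci. 87, Springer, 2004.

\bibitem{asar} A. Agrachev and A. Sarychev, \emph{Abnormal sub-Riemannian geodesics: Morse index and rigidity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996), 635--690.

\bibitem{aru98} A. V. Arutyunov, \emph{Second-order conditions in extremal problems. The abnormal points}, Trans. Amer. Math. Soc. 350 (1998), 4341--4365.

\bibitem{aru12} A. V. Arutyunov, \emph{Smooth abnormal problems in extremum theory and analysis}, Russian Math. Surveys 67 (2012), 403--457.

\bibitem{contreras} G. Contreras, \emph{Geodesic flows with positive topological entropy, twist maps and hyperbolicity}, Ann. of Math. 172 (2010), 761--808.

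\bibitem{cmp} G. Contreras, J. A. G. Miranda and L. G. Perona, \emph{Positive topological entropy of Tonelli Lagrangian flows}, arXiv:2402.11416.

\bibitem{cp} G. Contreras and G. P. Paternain, \emph{Genericity of geodesic flows with positive topological entropy on $S^2$}, J. Differential Geom. 61 (2002), 1--49.

\bibitem{franks} J. Franks, \emph{Necessary conditions for stability of diffeomorphisms}, Trans. Amer. Math. Soc. 158 (1971), 301--308.

\bibitem{lazrag} A. Lazrag, \emph{A geometric control proof of linear Franks' lemma for geodesic flows}, arXiv:1401.8159.

\bibitem{lrr} A. Lazrag, L. Rifford and R. Ruggiero, \emph{Franks' lemma for $C^2$-Ma\~n\'e perturbations of Riemannian metrics and applications to persistence}, J. Mod. Dyn. 10 (2016), 379--411; arXiv:1502.01145.

\bibitem{mane} R. Ma\~n\'e, \emph{A proof of the $C^1$ stability conjecture}, Publ. Math. Inst. Hautes \'Etudes Sci. 66 (1988), 161--210.

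\bibitem{mcshane} E. J. McShane, \emph{The Lagrange multiplier rule}, Amer. Math. Monthly 80 (1973), 922--925.

\bibitem{rr} L. Rifford and R. Ruggiero, \emph{Generic properties of closed orbits of Hamiltonian flows from Ma\~n\'e's viewpoint}, Int. Math. Res. Not. (2012), 5246--5265.

\bibitem{visscher} D. Visscher, \emph{An elementary proof of Franks' lemma for geodesic flows}, arXiv:1307.6573.

\end{thebibliography}

\end{document}
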